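\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\aut}{{\mathfrak{aut}}}
\newcommand{\p}{\partial}
\newcommand{\rd}{{\rm d}}
\newcommand{\Id}{{\rm Id}}
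\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\title[Cone structures of adjoint type]{An elementary classification of cone structures\\ of adjoint type with characteristic\\ conic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang and Li classified the cone structures that admit a characteristic conic connection and whose fiber is the adjoint variety of a simple Lie algebra not of type $\mathsf{A}_{\ell\neq 2}$ or $\mathsf{C}_\ell$. From this they determined the germs of minimal rational curves with such a VMRT. We give a short proof of their results. The torsion is removed by evaluating highest weight tensors on at most three bivectors, and the curvature is found by restricting the Bianchi identity to Cartan subalgebras. The classification of irreducible holonomies, Bott's theorem, the geometry of lines on adjoint varieties and tables of tensor products are not needed.
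\end{abstract}

\keywords{G-structures, adjoint varieties, conic connections, minimal rational curves}

\maketitle

\medskip
MSC2020: 53C10, 17B20, 14M27

\bigskip
{\bf Convention}
\begin{itemize}
\item[1.] Manifolds, maps and connections are holomorphic. Base manifolds of cone structures are connected.
\item[2.] $\BP V$ is the space of lines in a vector space $V$. For a projective submanifold $Z\subset\BP V$, we denote its affine cone by $\widehat Z$ and put $\check Z=\widehat Z\setminus 0$. The group of linear automorphisms of $\widehat Z$ is $\Aut(\widehat Z)$, with Lie algebra $\aut(\widehat Z)$. We write $TZ(1)$ for $TZ\otimes\sO(1)$.
\item[3.] $\fg$ is a complex simple Lie algebra, $G$ is its adjoint group and $Y\subset\BP\fg$ is its adjoint variety, the closed $G$-orbit. We put $\hg=\ad\fg\oplus\C\,\Id\subset\aut(\widehat Y)$. We call $\fg$ \emph{admissible} if its type is $\mathsf{A}_2$, $\mathsf{B}_{\ell\geq3}$, $\mathsf{D}_{\ell\geq4}$, $\mathsf{E}_6$, $\mathsf{E}_7$, $\mathsf{E}_8$, $\mathsf{F}_4$ or $\mathsf{G}_2$.
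\end{itemize}

\section{Introduction}

A $Z$-isotrivial cone structure $\sC\subset\BP TM$ places a copy of a fixed submanifold $Z\subset\BP V$ in each projectivized tangent space of a manifold $M$. It amounts to a G-structure with group $\Aut(\widehat Z)$. A conic connection selects a curve in each direction belonging to $\sC$. When $\sC$ consists of the tangent directions to minimal rational curves, these curves form a conic connection of a special kind, called characteristic (Definition \ref{d.cone}). Hwang and Li \cite{HL} showed that, for adjoint varieties, this local property leaves only two possibilities for $\sC$.

Our purpose is to give a simpler proof of their result. The five theorems below are theirs, up to formulation and a wider range of Lie algebras in Theorem \ref{t.Bianchi}. We also keep their plan of first removing the torsion and then determining the curvature.

The starting point is a criterion valid for any $Z$. Put
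$$\Xi_Z=\{\sigma\in\Hom(\wedge^2V,V)\mid \sigma(z,T_z\widehat Z)\subset T_z\widehat Z\mbox{ for all }z\in\check Z\}.$$
We view a section of $TZ(1)$ as a holomorphic map $\check Z\ni z\mapsto\xi(z)\in T_z\widehat Z/\C z$, homogeneous of degree $2$. An element $h\in\Hom(V,\aut(\widehat Z))$ determines $\xi_h\in H^0(Z,TZ(1))$ and $\p h\in\Hom(\wedge^2V,V)$ by
$$\xi_h(z)=h(z)z \bmod \C z,\qquad \p h(v,w)=h(v)w-h(w)v.$$

\begin{theorem}[{\cite[Theorem 1.3]{HL}}]\label{t.criterion}
Suppose that $h\mapsto\xi_h$ is surjective and that $\Xi_Z\subset{\rm Im}(\p)$. If a $Z$-isotrivial cone structure has a characteristic conic connection, then its G-structure locally has a torsion-free principal connection.
\end{theorem}

Theorems \ref{t.Xi} and \ref{t.free} give more precise statements, which also contain \cite[Theorems 1.1 and 1.2]{HL}. The difficulty of the classification lies in the next two algebraic results.

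\begin{theorem}[{\cite[Theorem 1.5]{HL}}]\label{t.adjoint}
For admissible $\fg$,
\begin{itemize}
\item[(a)] the map $h\mapsto\xi_h$ sends $\Hom(\fg,\hg)$ onto $H^0(Y,TY(1))$; and
\item[(b)] $\Xi_Y\subset\p\Hom(\fg,\hg)$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{HL} for admissible $\fg$}]\label{t.Bianchi}
Let $\fg$ have rank at least $2$. Suppose that $\rho\in\Hom(\wedge^2\fg,\fg)$ and $\kappa\in\wedge^2\fg^*$ satisfy
\begin{equation}\label{e.Bianchi}
\sum_{{\rm cyclic}\ x,y,z}\big([\rho(x,y),z]+\kappa(x,y)\,z\big)=0\quad\mbox{for all }x,y,z\in\fg.
\end{equation}
Then $\kappa=0$ and $\rho\in\C\,[\,,\,]$.
\end{theorem}

There are two evident $Y$-isotrivial cone structures. The \emph{flat model} consists of the translates of $Y$ on the vector space $\fg$. The \emph{group model} consists of the left translates of $Y$ on $G$.

\begin{theorem}[{\cite[Theorems 1.5, 1.6 and Section 4]{HL}}]\label{t.models}
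Let $\fg$ be admissible and let $\sC\subset\BP TM$ be a $Y$-isotrivial cone structure having a characteristic conic connection over a dense open subset of $M$. Then $\sC$ is locally symmetric, and it is locally isomorphic to the flat model or to the group model. In particular, it is locally homogeneous.
\end{theorem}

This gives the classification of germs of minimal rational curves. The full statement is Theorem \ref{t.vmrt}.

\begin{theorem}[{\cite[Theorem 1.7]{HL}}]\label{t.vmrt1}
Let $\fg$ be admissible. Suppose that a family of minimal rational curves on a smooth projective variety has VMRT isomorphic to $Y\subset\BP\fg$ at a general point. Then the germ of a general member is that of a general minimal rational curve in the flat Example \ref{ex.models} (i), or that of
\begin{itemize}
\item[(a)] a general line on a smooth hyperplane section of ${\rm Gr}(3,\C^6)$, if $\fg$ is of type $\mathsf{A}_2$;
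\item[(b)] a general minimal rational curve on the wonderful compactification of $G$, otherwise.
\end{itemize}
\end{theorem}

Let us compare the proofs with earlier ones. In \cite{HL}, Theorem \ref{t.adjoint} (b) is obtained by restricting bundles to lines on $Y$, applying Bott's theorem, and matching two counts of irreducible summands type by type. Theorem \ref{t.Bianchi} takes a long analysis of weights, with separate treatment of $\mathsf{B}_3$ and $\mathsf{G}_2$ and seven cases for $\mathsf{A}_2$. Local symmetry is deduced from the classification of Merkulov and Schwachh\"ofer \cite{MS}. More recently, Liu \cite{Liu} determined all flag varieties with $\Xi_Z\subset{\rm Im}(\p)$. That proof uses the filtration of $\Xi_Z$ from \cite{FH}, restriction to lines and the automorphisms of the variety of lines, and the geometric conclusions again rest on \cite{MS}. \v{C}ap and Neusser \cite{CN} study the torsion and curvature for homogeneous $Z$ and treat subadjoint varieties.

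Here we show that a highest weight vector of $\Xi_Y$ is determined by its values on two bivectors (three for $\mathsf{A}_2$), and we match these values with an explicit element of ${\rm Im}(\p)$. Theorem \ref{t.Bianchi} is read off from one four-term identity on a Cartan subalgebra. The second Bianchi identity then replaces \cite{MS}, and a flat connection exhibits the two models directly. The only type-dependent input to Theorem \ref{t.models} is the position of the extra node in the extended Dynkin diagram. For Theorem \ref{t.vmrt1} we quote the same results of Hwang--Mok and Brion--Fu as \cite{HL} does. We do not revisit \cite[Theorem 1.4]{HL}, which combines Theorem \ref{t.criterion} with \cite{MS} for other highest weight varieties.

Several ingredients are borrowed. Testing a highest weight map on lowest weight vectors is a standard device \cite{PRV}, which appears in \cite[Section 7]{HL} and in \cite{Liu}. The tensors in Lemma \ref{l.table} come from the space $S$ of \cite[Section 6]{HL}. Section \ref{s.Bianchi} draws on holonomy theory: see \cite{Si} for the use of commuting elements, and \cite{Sc} for the scalar part of the curvature of irreducible subalgebras of $\mathfrak{co}(V)$. The flat connection in Section \ref{s.models} is the classical one of Cartan and Schouten.

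Section \ref{s.cone} proves Theorem \ref{t.criterion}. Sections \ref{s.adjoint} and \ref{s.Spencer} prove Theorem \ref{t.adjoint}. Theorems \ref{t.Bianchi}, \ref{t.models} and \ref{t.vmrt1} are proved in Sections \ref{s.Bianchi}, \ref{s.models} and \ref{s.vmrt}, respectively.

\section{Conic connections and torsion}\label{s.cone}

\begin{definition}\label{d.cone}
A \emph{cone structure} is a closed submanifold $\sC\subset\BP TM$ whose projection $\phi:\sC\to M$ is a submersion. It is \emph{$Z$-isotrivial} if every fiber $\sC_x\subset\BP T_xM$ is isomorphic to $Z\subset\BP V$.
\begin{itemize}
\item[(i)] Define subbundles $T^\phi\subset\sJ\subset\sE$ of $T\sC$ by taking, at $[z]\in\sC_x$, the preimages under $\rd\phi$ of $0\subset\C z\subset T_z\widehat\sC_x$.
\item[(ii)] A \emph{conic connection} is a line subbundle $\sF$ with $\sJ=T^\phi\oplus\sF$. It is \emph{characteristic} if $[[T^\phi,\sF],\sF]\subset\sE$ on local sections.
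\end{itemize}
\end{definition}

\begin{definition}\label{d.frame}
Let $\sC$ be $Z$-isotrivial. An \emph{adapted frame} on an open set $O\subset M$ is a trivialization $TO\cong O\times V$ taking $\widehat\sC$ to $O\times\widehat Z$, that is, a local section of the associated G-structure. Fix one, and fix a Lie subalgebra $\fa\subset\aut(\widehat Z)$.
\begin{itemize}
\item[(i)] An \emph{$\fa$-connection} is a connection $\nabla=\rd+\omega$ on $TO$ with $\omega:O\to\Hom(V,\fa)$. For $\fa=\aut(\widehat Z)$ these are the principal connections of the G-structure over $O$. We write $\tau$ and $R$ for the torsion and the curvature of $\nabla$.
\item[(ii)] The geodesic flow $S_{(x,z)}=(z,-\omega_x(z)z)$ is tangent to $\check\sC=O\times\check Z$. The line it spans projects to a conic connection $\sF^\nabla$.
\end{itemize}
We call $\sC$ \emph{locally symmetric} if near each point there is a principal connection with $\tau=0$ and $\nabla R=0$. We call it \emph{locally homogeneous} if its germs at any two points of $M$ are isomorphic.
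\end{definition}

\begin{theorem}\label{t.Xi}
The conic connection $\sF^\nabla$ is characteristic if and only if $\tau$ takes values in $\Xi_Z$.
\end{theorem}

\begin{proof}
Pull back $TO$ and $\nabla$ by $\pi:\check\sC\to O$. Let $u$ be the tautological section of $\pi^*TO$, and let $\sT\subset\pi^*TO$ be the subbundle with fibers $T_u\widehat\sC_x$. For a vector field $\zeta$ on $\check\sC$, write $\bar\zeta=\rd\pi(\zeta)$. The definition of torsion gives
$$\overline{[\zeta,\eta]}=\nabla_\zeta\bar\eta-\nabla_\eta\bar\zeta-\tau(\bar\zeta,\bar\eta).$$
We have $\bar S=u$ and $\nabla_Su=0$. Since parallel transport preserves the cones, $\nabla_\zeta u$ lies in $\sT$ for every $\zeta$, and $\nabla_S$ preserves sections of $\sT$.

Let $\zeta$ be vertical. Put $v=\nabla_\zeta u$, which can take any value in $\sT$ at a given point, and put $\eta=[\zeta,S]$. Applying the formula twice gives $\bar\eta=v$ and
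$$\overline{[\eta,S]}=\nabla_\eta u-\nabla_Sv-\tau(v,u)\equiv\tau(u,v)\mod\sT.$$
Local sections of $T^\phi$ lift to vertical fields $\zeta$, and those of $\sF^\nabla$ lift to multiples of $S$ by functions. We have $[[\zeta,aS],bS]\equiv ab\,[\eta,S]$ modulo $\eta$ and $S$, and both $\bar\eta$ and $\bar S$ lie in $\sT$. So $\sF^\nabla$ is characteristic exactly when $\tau(u,\sT)\subset\sT$.
\end{proof}

\begin{theorem}\label{t.free}
Suppose that $h\mapsto\xi_h$ sends $\Hom(V,\fa)$ onto $H^0(Z,TZ(1))$.
\begin{itemize}
\item[(i)] Every conic connection over $O$ equals $\sF^\nabla$ for some $\fa$-connection $\nabla$.
\item[(ii)] Suppose also that $\Xi_Z\subset\p\Hom(V,\fa)$. If there is a characteristic conic connection over a dense open subset of $O$, then there is a torsion-free $\fa$-connection on $O$.
\end{itemize}
\end{theorem}

\begin{proof}
A conic connection on $O\times Z$ is spanned by the images of vectors $(z,\xi_x(z))$, where $x\mapsto\xi_x\in H^0(Z,TZ(1))$ is holomorphic. Applying a linear right inverse of $h\mapsto\xi_h$ to $-\xi_x$ gives the required $\omega_x$. This proves (i).

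Let $\tau_0$ be the torsion of $\rd$. The torsion of $\rd+\omega$ is then $\tau_0+\p\omega$. By (i) and Theorem \ref{t.Xi}, the values of $\tau_0$ lie in $\p\Hom(V,\fa)$ on a dense set, hence everywhere. Applying a linear right inverse of $\p$ to $-\tau_0$ proves (ii).
\end{proof}

Theorem \ref{t.criterion} is the case $\fa=\aut(\widehat Z)$.

\section{Invariant tensors on adjoint varieties}\label{s.adjoint}

In this section and the next, $\fg$ is admissible.

\begin{notation}\label{n.roots}
Fix a Cartan subalgebra $\ft$ and simple roots $\Delta$, with root vectors $e_\alpha$ for $\alpha\in\Delta$. Let $\fn$ be the sum of the positive root spaces, let $U=\exp\fn\subset G$, and let $\theta$ be the highest root. Scale the Killing form $(\,,\,)$ so that $(\theta,\theta)=2$. Choose $e\in\fg_\theta$ and $f\in\fg_{-\theta}$ with $(e,f)=1$, and put $E=[e,f]$.

The \emph{degree} of a weight $\beta$ is $\beta(E)=(\beta,\theta)$. This grades $\fg$ as
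$$\fg=\fg^{-2}\oplus\fg^{-1}\oplus\fg^0\oplus\fg^1\oplus\fg^2,\qquad\fg^{-2}=\C f,\quad\fg^2=\C e.$$
Write $\Delta=\Delta_0\cup\Delta_1$ according to degree, and $\fn=\fn^0\oplus\fg^1\oplus\fg^2$. Thus $\fn^0$ is generated by the $e_\nu$ with $\nu\in\Delta_0$, and it annihilates $e$, $f$ and $E$. For $\alpha\in\Delta_1$, put $f_\alpha=[e_\alpha,f]\in\fg^{-1}$. This is a root vector for the long root $\alpha-\theta$.
\end{notation}

We use two facts about roots. The first is visible on the extended Dynkin diagrams, and the second holds in every simple Lie algebra.
\begin{itemize}
\item[(D)] The roots in $\Delta_1$ are long. Either $\Delta_1$ has one element, or $\fg$ is of type $\mathsf{A}_2$ and $\fg^0=\ft$.
\item[(R)] If $\gamma$ is a long root and $\beta\neq\pm\gamma$ is a root, then $(\beta,\gamma)\in\{0,\pm1\}$, and $[\fg_\beta,\fg_\gamma]\neq0$ if and only if $(\beta,\gamma)=-1$.
\end{itemize}

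The cone $\check Y$ is a single $G$-orbit and contains all long root vectors. Its tangent space at $y$ is $T_y:=[\fg,y]$. In particular,
\begin{equation}\label{e.tangent}
T_f=\C f\oplus\fg^{-1}\oplus\C E,\qquad T_e=\C E\oplus\fg^1\oplus\C e.
\end{equation}
The map $v\mapsto[v,f]$ is an isomorphism of $\fn^0$-modules from $\fg^1\oplus\fg^2$ to $\fg^{-1}\oplus\C E$, and the orbit $U\cdot[f]$ is open and dense in $Y$. Since the simple root vectors generate $\fn$, the $e_\alpha$ with $\alpha\in\Delta_1$ generate the $\fn^0$-module $\fg^1$. Hence the $f_\alpha$ generate the $\fn^0$-module $\fg^{-1}$.

\begin{lemma}\label{l.unique}
A $U$-invariant $\sigma\in\Hom(\wedge^2\fg,\fg)$ is determined by the vectors $\sigma(f,E)$ and $\sigma(f,f_\alpha)$, $\alpha\in\Delta_1$.
\end{lemma}

\begin{proof}
Suppose that these vectors vanish. The map $\sigma(f,\cdot)$ commutes with $\fn^0$, so it vanishes on $T_f$. By $U$-invariance and density, $\sigma$ vanishes on the span $W$ of all $y\wedge T_y$ with $y\in\check Y$.

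It remains to see that $W=\wedge^2\fg$, a fact also found in \cite[Lemma 2.12]{FL}. The $G$-module $W$ contains $f\wedge E$, hence $e\cdot(f\wedge E)=2\,e\wedge f$. Applying $U$ gives $e\wedge\fg\subset W$, and applying $G$ gives $W=\wedge^2\fg$.
\end{proof}

\begin{lemma}\label{l.table}
Let $l\in\fg^0$ satisfy $[\fn^0,l]=0$ and $(l,E)=0$, and put
$$Q_l(x)=[l,[e,x]]+(e,x)\,l+(l,x)\,e.$$
The following elements $h\in\Hom(\fg,\hg)$ are $U$-invariant, and $\p h$ has the values shown.
$$\begin{array}{l|c|c}
\qquad h & \p h(f,f_\alpha)&\p h(f,E)\\ \hline
h_0(x)=\ad x&0&4f\\
h_1(x)=\ad\,[e,x]&0&2E\\
h_2(x)=(e,x)\,\Id&f_\alpha&E\\
k_l(x)=\ad Q_l(x)&2[l,f_\alpha]&0
\end{array}$$
\end{lemma}

\begin{proof}
The first three rows follow from $\p h_0(x,y)=2[x,y]$, $\p h_1(x,y)=[e,[x,y]]$ and $\p h_2(x,y)=(e,x)y-(e,y)x$. Their $U$-invariance is clear.

For the last row, consider the $G$-equivariant symmetric bilinear map $Q:\fg\times\fg\to\End(\fg)$ given by
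$$Q(a,b)x=\tfrac12\big([a,[b,x]]+[b,[a,x]]\big)+(a,x)\,b+(b,x)\,a.$$
The grading gives $[e,[e,x]]=-2(e,x)e$, that is, $Q(e,e)=0$. By equivariance, $Q(e,T_e)=0$. Since $[l,e]=(l,E)e=0$, we have $Q_l=Q(e,l)$. For $n\in\fn$ we have $[n,l]\in\fg^1\oplus\fg^2\subset T_e$, so $n\cdot Q_l=Q(e,[n,l])=0$. Thus $k_l$ is $U$-invariant.

Finally, $Q_l(f)=l$, $Q_l(E)=0$ and $Q_l(f_\alpha)=[e,[l,f_\alpha]]$. Hence $\p k_l(f,E)=[l,E]=0$. As $[f,[e,w]]=w$ for $w\in\fg^{-1}$, we also get
$$\p k_l(f,f_\alpha)=[l,f_\alpha]+[f,[e,[l,f_\alpha]]]=2[l,f_\alpha].\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{t.adjoint}}\label{s.Spencer}

Both $H^0(Y,TY(1))$ and $\Xi_Y$ are finite-dimensional $G$-modules, and the maps $h\mapsto\xi_h$ and $\p$ are equivariant. So it suffices to show that their images contain all highest weight vectors of these two modules.

\begin{proof}[Proof of (a)]
Let $\xi\in H^0(Y,TY(1))$ be a highest weight vector. Then $\xi(f)\in T_f/\C f$ is a weight vector annihilated by $\fn^0$. Hence $\xi(f)\equiv[v,f]$ for some $v$ in $\fg^2$ or in $\fg^1$ with $[\fn^0,v]=0$. Define
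$$Ax=(e,x)\,v\ \mbox{ if }v\in\fg^2,\qquad Ax=(e,x)\,v-(v,x)\,e\ \mbox{ if }v\in\fg^1.$$
In the second case $[\fn,v]\subset\C e$, so $e\wedge v$ is $U$-invariant. Thus in both cases $A$ is $U$-invariant and $Af=v$. For $h=\ad\circ A$, the $U$-invariant sections $\xi$ and $\xi_h$ agree at $[f]$. They therefore agree on a dense set, and $\xi=\xi_h$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\sigma\in\Xi_Y$ be a highest weight vector, and write its weight as $\theta+\mu$. The map $\sigma(f,\cdot)$ commutes with $\fn^0$ and shifts weights by $\mu$. Put
$$u=\sigma(f,E),\qquad u_\alpha=\sigma(f,f_\alpha),\qquad d=(\mu,\theta).$$
Then $u$ has degree $d$ and $u_\alpha$ has degree $d-1$. By Lemma \ref{l.unique}, they are not all zero. We have $E,f_\alpha\in T_f$. Since $\alpha$ is long, we also have $f\in[\fg_{-\alpha},f_\alpha]\subset T_{f_\alpha}$. The definition of $\Xi_Y$ now gives
\begin{equation}\label{e.key}
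u\in T_f,\qquad u_\alpha\in T_f\cap[\fg,f_\alpha].
\end{equation}

\medskip
{\bf Case $d\leq-2$.} Here $u_\alpha=0$ and $u\in\C f$. By Lemmas \ref{l.unique} and \ref{l.table}, $\sigma$ is a multiple of $\p h_0$.

\medskip
{\bf Case $d=-1$.} If some $u_\alpha$ is nonzero, it is a multiple of $f$, so $\mu=-\alpha$. Otherwise $u$ is a nonzero vector of $\fg^{-1}$ annihilated by $\fn^0$. It is then orthogonal to $[\fn^0,\fg^1]$, so it pairs nontrivially with some $e_\alpha$, $\alpha\in\Delta_1$. Again $\mu=-\alpha$. But $(\theta-\alpha,\alpha)=-1$ by (D), whereas $\theta+\mu$ is dominant. So this case does not occur.

\medskip
{\bf Case $d\geq1$.} By \eqref{e.tangent} and \eqref{e.key}, $u=0$ and $u_\alpha\in\C E\cap[\fg,f_\alpha]$. The line $\ft\cap[\fg,f_\alpha]$ is spanned by the coroot of $\theta-\alpha$, so it differs from $\C E$. Hence $u_\alpha=0$, and this case does not occur either.

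\medskip
{\bf Case $d=0$.} Here $u\in\C E$. We claim that there is $z\in\fg^0$ with
\begin{equation}\label{e.z}
[\fn^0,z]=0\quad\mbox{and}\quad u_\alpha=[z,f_\alpha]\ \mbox{ for all }\alpha\in\Delta_1.
\end{equation}
Granting this, write $z=l+cE$ with $(l,E)=0$, so that $u_\alpha=[l,f_\alpha]-cf_\alpha$. By Lemma \ref{l.table}, the $U$-invariant tensor $\sigma-\frac12\p k_l+c\,\p h_2$ annihilates each $f\wedge f_\alpha$ and sends $f\wedge E$ into $\C E$. By Lemma \ref{l.unique} it is a multiple of $\p h_1$, so $\sigma\in{\rm Im}(\p)$.

To prove the claim, suppose first that $\mu=0$. Then $u_\alpha=c_\alpha f_\alpha$ for scalars $c_\alpha$. The roots $\nu\in\Delta_0$ and $\alpha-\theta$, $\alpha\in\Delta_1$, form a basis of $\ft^*$, because they are the images of $\Delta$ under the reflection in $\theta$. So we can take $z\in\ft$ with $\nu(z)=0$ and $(\alpha-\theta)(z)=c_\alpha$.

Now suppose that $\mu\neq0$. Then $u=0$, so some $u_\alpha$ is nonzero. By \eqref{e.key}, $\mu$ is a root of degree $0$ and $u_\alpha=[z,f_\alpha]$ with $z\in\fg_\mu$. By (D), $\Delta_1=\{\alpha\}$. It remains to check that $[e_\nu,z]=0$ for $\nu\in\Delta_0$. Put $\gamma=\alpha-\theta$. By (R), we have $(\mu,\gamma)=-1$, and $(\nu,\gamma)=(\nu,\alpha)$ is $-1$ or $0$.
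\begin{itemize}
\item If $(\nu,\gamma)=-1$, then $(\mu+\nu,\gamma)=-2$. As $\mu+\nu$ has degree $0$, it is not $-\gamma$. By (R) it is neither a root nor zero, so $[e_\nu,z]=0$.
\item If $(\nu,\gamma)=0$, then $[e_\nu,f_\alpha]=0$, and therefore
$$[[e_\nu,z],f_\alpha]=[e_\nu,u_\alpha]=\sigma(f,[e_\nu,f_\alpha])=0.$$
Since $(\mu+\nu,\gamma)=-1$, (R) forces $[e_\nu,z]=0$.
\end{itemize}
This proves \eqref{e.z}.
\end{proof}

\begin{remark}
For type $\mathsf{A}_{\ell\geq3}$, the only step that fails is the choice of one $z\in\fg_\mu$ serving both elements of $\Delta_1$. Statement (b) is indeed false in that case \cite[Example 8.8]{HL}.
\end{remark}

\section{Formal curvature maps of the adjoint representation}\label{s.Bianchi}

In this section $\fg$ is any simple Lie algebra of rank at least $2$. The following is a special case of the known description of commuting linear maps \cite{BZ}.

\begin{lemma}\label{l.scalar}
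Let $A\in\End(\fg)$ be symmetric or skew-symmetric for $(\,,\,)$. If $A$ preserves every Cartan subalgebra, then $A$ is a scalar.
\end{lemma}

\begin{proof}
We have $[Ax,x]=0$ for semisimple $x$, hence for all $x$. Polarizing gives $[Ay,z]=[y,Az]$. If the transpose of $A$ is $\epsilon A$, then
$$(A[x,y],z)=\epsilon\,(x,[y,Az])=\epsilon\,(x,[Ay,z])=\epsilon\,([x,Ay],z).$$
Thus $A\circ\ad x=\epsilon\,\ad x\circ A$. So $A$ commutes with $[\ad\fg,\ad\fg]=\ad\fg$, and Schur's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.Bianchi}]
Pair the left side of \eqref{e.Bianchi} with $w\in\fg$ and call the result $b(x,y,z;w)$. Expanding
$$b(x,y,z;w)-b(x,y,w;z)-b(z,w,x;y)+b(z,w,y;x)=0,$$
as in the usual proof of the pair symmetry of the Riemann tensor, gives
\begin{equation}\label{e.pair}
\begin{split}
(\rho(x,y),[z,w])-(\rho(z,w),[x,y])
={}&\kappa(x,z)(y,w)+\kappa(y,w)(x,z)\\
&-\kappa(x,w)(y,z)-\kappa(y,z)(x,w).
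\end{split}
\end{equation}

Let $\ft$ be any Cartan subalgebra, so that $\ft^\perp$ is the sum of its root spaces. For each root $\beta$ there is a root $\alpha\neq\pm\beta$ with $(\alpha,\beta)>0$, because the root system is irreducible of rank at least $2$. Then $\beta$ is the sum of the roots $\alpha$ and $\beta-\alpha$. It follows that $[\ft^\perp,\ft^\perp]=\fg$, and that the roots other than $\pm\beta$ span $\ft^*$.

Take $x,y\in\ft$ in \eqref{e.pair}. For $z,w\in\ft^\perp$ it reads $(\rho(x,y),[z,w])=0$, so $\rho(x,y)=0$. For $z\in\ft^\perp$ and $w\in\ft$ it then gives $\kappa(x,z)\,y=\kappa(y,z)\,x$. Choosing $x$ and $y$ independent, we get $\kappa(\ft,\ft^\perp)=0$. So the skew-symmetric endomorphism representing $\kappa$ preserves every Cartan subalgebra. By Lemma \ref{l.scalar}, $\kappa=0$.

Now \eqref{e.pair} shows that $\rho$ vanishes on the kernel of $[\,,\,]:\wedge^2\fg\to\fg$, and that $\rho=P\circ[\,,\,]$ with $P$ symmetric. Let $\alpha$ be a root with coroot $t_\alpha$. Taking $x\in\Ker\alpha\subset\ft$, $y\in\fg_\alpha$ and $z\in\fg_{-\alpha}$ in \eqref{e.Bianchi} gives $[Pt_\alpha,x]=0$. Hence $Pt_\alpha$ has no component in $\fg_\beta$ for $\beta\neq\pm\alpha$. For fixed $\beta$, the $t_\alpha$ with $\alpha\neq\pm\beta$ span $\ft$. So $P\ft\subset\ft$, and $P$ is a scalar by Lemma \ref{l.scalar}.
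\end{proof}

\section{The two local models}\label{s.models}

\begin{proof}[Proof of Theorem \ref{t.models}]
Work on a small ball $O\subset M$ with an adapted frame. By Theorems \ref{t.adjoint} and \ref{t.free}, there is a torsion-free $\hg$-connection
$$\nabla=\rd+\ad\omega+\eta\,\Id,$$
where $\omega$ is a $\fg$-valued $1$-form and $\eta$ is a scalar $1$-form. Its curvature $R$ has values in $\hg$, with scalar part $\rd\eta$. The first Bianchi identity is \eqref{e.Bianchi}, so $\rd\eta=0$ by Theorem \ref{t.Bianchi}. After multiplying the frame by a suitable function, we may assume that $\eta=0$.

The frame transports the bracket of $\fg$ to a tensor $\{\,,\,\}$ on $TO$, which is parallel because $\eta=0$. By Theorem \ref{t.Bianchi}, there is a function $s$ with
$$R(x,y)z=s\,\{\{x,y\},z\}.$$
The second Bianchi identity becomes
$$\rd s(x)\{y,z\}+\rd s(y)\{z,x\}+\rd s(z)\{x,y\}=0.$$
If $\rd s\neq0$ at some point, then $\Ker\rd s$ is an abelian hyperplane in $\fg$. This is impossible, since it would make $[\fg,\fg]$ a proper subspace of $\fg$. So $s$ is constant and $\nabla R=0$. Thus $\sC$ is locally symmetric.

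Choose $c\in\C$ with $c^2=-s$ and put $\nabla'_xy=\nabla_xy+c\{x,y\}$. This is an $(\ad\fg)$-connection with torsion $2c\{\,,\,\}$. Since $\nabla$ is torsion-free and $\{\,,\,\}$ is parallel, the curvature of $\nabla'$ is $(s+c^2)\{\{x,y\},z\}=0$. Transporting the frame at one point by $\nabla'$, we get a $\nabla'$-parallel adapted frame $v\mapsto X_v$ with $\{X_v,X_w\}=X_{[v,w]}$. The formula for the torsion says that these vector fields satisfy
$$[X_v,X_w]=-2c\,X_{[v,w]}.$$
If $c=0$, they are constant vector fields in suitable coordinates, and we obtain the flat model. If $c\neq0$, the fields $-X_v/2c$ satisfy the bracket relations of $\fg$. By Lie's theorem, a local biholomorphism to $G$ takes them to the left-invariant vector fields, and we obtain the group model.

Both models are homogeneous. So the isomorphism class of the germ of $\sC$ is locally constant on $M$, hence constant.
\end{proof}

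\section{Application to minimal rational curves}\label{s.vmrt}

Let $X$ be a smooth projective variety. A \emph{family of minimal rational curves} is an irreducible component $\sK$ of the space of rational curves on $X$ whose members through a general point form a nonempty projective variety. The closure of the set of tangent directions to members of $\sK$ has a unique component $\sC\subset\BP TX$ dominating $X$. This is the \emph{VMRT-structure}, and its fiber $\sC_x$ is the \emph{VMRT} (variety of minimal rational tangents) at $x$.

We need two results of Hwang and Mok. The first is \cite[Proposition 8]{HM04}. The second is the Cartan--Fubini type extension theorem of \cite{HM01}, in the form in which it is applied in \cite[Section 8]{HL} and \cite[Section 2.2]{Liu}.

\begin{theorem}\label{t.HM}
Suppose that the VMRT of $(X,\sK)$ at a general point is smooth, irreducible, nonlinear and linearly nondegenerate.
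\begin{itemize}
\item[(i)] Over a nonempty Zariski-open subset of $X$, the members of $\sK$ define a characteristic conic connection on $\sC$.
\item[(ii)] Let $(X',\sK')$ be another such pair, and let $\varphi$ be a biholomorphism between connected open subsets of $X$ and $X'$ that identifies the VMRT-structures. Then a general member of $\sK$ and a general member of $\sK'$ have biholomorphic germs. If $b_2(X)=b_2(X')=1$, then $\varphi$ extends to an isomorphism $X\to X'$.
\end{itemize}
\end{theorem}

\begin{example}\label{ex.models}
For admissible $\fg$, both models occur as VMRT-structures.
\begin{itemize}
\item[(i)] Blow up $\BP(\fg\oplus\C)$ along $Y$, placed in the hyperplane at infinity. The proper transforms of the lines meeting $Y$ give a family of minimal rational curves. Its VMRT-structure over the affine part $\fg$ is the flat model \cite[Example 1.7]{Hw}.
\item[(ii)] Suppose that $\fg$ is not of type $\mathsf{A}_2$. By \cite[Theorem 1.1]{BF}, the wonderful compactification of $G$ has a unique family of minimal rational curves, and its VMRT at the identity is $Y$. By invariance under translations, the VMRT-structure over $G$ is the group model.
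\item[(iii)] Suppose that $\fg$ is of type $\mathsf{A}_2$. The smooth hyperplane sections of ${\rm Gr}(3,\C^6)$ form a single ${\rm GL}_6$-orbit, represented by the Pl\"ucker equation $p_{123}=p_{456}$ (see \cite{BFM,Ru}). In the chart of graphs of $3\times3$ matrices, this section is ${\rm SL}_3$. The lines of the Grassmannian through $g\in{\rm SL}_3$ are $t\mapsto g(1+tN)$ with $N$ of rank one. Such a line lies in ${\rm SL}_3$ exactly when ${\rm tr}\,N=0$, that is, when $N\in\check Y$. So the VMRT-structure of lines is locally the group model.
\end{itemize}
\end{example}

The following is \cite[Theorem 8.9]{HL}, and it contains Theorem \ref{t.vmrt1}.

\begin{theorem}\label{t.vmrt}
Let $\fg$ be admissible. Suppose that the VMRT-structure $\sC$ of $(X,\sK)$ is a $Y$-isotrivial cone structure over a nonempty connected open set $M\subset X$. Then
\begin{itemize}
\item[(i)] $\sC|_M$ is locally symmetric and locally homogeneous;
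\item[(ii)] the germ of a general member of $\sK$ is biholomorphic to the germ of a general member of one of the families in Example \ref{ex.models}; and
\item[(iii)] if $b_2(X)=1$, then $\Aut(X)$ has an open orbit in $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $M$ is Zariski-dense, the hypothesis of Theorem \ref{t.HM} holds. By Theorem \ref{t.HM} (i), Theorem \ref{t.models} applies to $\sC|_M$. This gives (i), and shows that $\sC|_M$ is locally isomorphic to one of the VMRT-structures in Example \ref{ex.models}. Theorem \ref{t.HM} (ii) then gives (ii). If $b_2(X)=1$, it also extends the local isomorphisms between the germs of $\sC$ at any two points of $M$ to automorphisms of $X$. So $M$ lies in a single orbit, which proves (iii).
\end{proof}

\end{document}
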